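\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Formal principle in higher rank]{Formal principle in higher rank and a converse to Grauert's comparison theorem}
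\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Grauert's comparison theorem, two coherent sheaves which are formally isomorphic along a fiber of a proper holomorphic map are isomorphic near that fiber. We prove the converse for hypersurfaces of projective manifolds which support a numerically trivial effective divisor, with arbitrary singularities, and for submanifolds of any codimension whose normal bundle is flat with virtually solvable monodromy. No arithmetic condition on the normal bundle appears. As a consequence we determine all compact curves in all complex surfaces along which the formal principle for vector bundles holds. In Koike's family of rational surfaces, where the principle for line bundles holds for almost every member, the principle for vector bundles holds for only countably many.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold and $Y\subsetneq X$ a connected compact analytic subset of positive dimension. We ask when a holomorphic vector bundle, or a coherent sheaf, is determined near $Y$ by its formal completion along $Y$.

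\begin{definition}
{\it The formal principle for coherent sheaves holds along $Y$} if any two coherent sheaves near $Y$ with isomorphic formal completions along $Y$ are isomorphic on some neighborhood of $Y$. The formal principles for torsion-free sheaves, vector bundles, and line bundles are defined in the same way.
\end{definition}

Call $Y$ a {\it fiber} if $Y=f^{-1}(0)$ as a set, for a holomorphic map $f$ from a neighborhood of $Y$ to some $\C^m$. After shrinking source and target, such a map is proper. Along a fiber the formal principle for coherent sheaves follows from Grauert's comparison theorem \cite{G1}. This includes exceptional sets, for which see Peternell's theorem \cite[Chapter VII, Theorem 4.5]{GPR}. The other classical sufficient condition is positivity of the normal bundle \cite{Gri} \cite{CG} \cite{Hi} \cite{St}; see also \cite{Hw}.

When the normal bundle is flat, the known positive results depend on arithmetic. The linearization theorems of Arnol'd \cite{A} and Ueda \cite{U} hold under Diophantine conditions. So do their extensions to higher codimension \cite{K2} \cite{GS} and to singular curves \cite{K3}. Without such conditions linearization can fail, even in rational surfaces \cite{FT}. In \cite{K1}, which is our starting point, Koike gave cohomological criteria for the formal principle for line bundles in compact K\"ahler manifolds. He found a family of curves with flat normal bundle in which that principle holds almost everywhere and fails uncountably often. He also asked what happens for curves of finite Ueda type and for fibers \cite[\S 6.2]{K1}.

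We show that, once all ranks are allowed, the flat case has a purely geometric answer.

\begin{theorem}\label{thm:main}
Assume that some line bundle near $Y$ is ample on $Y$, and that one of the following holds:\\
$(A)$ $Y$ is the support of an effective divisor $D$ such that $[D]|_Y$ is numerically trivial.\\
$(B)$ $Y$ is a submanifold, and the pull-back of $N_{Y/X}$ to some finite \'etale cover of $Y$ is a successive extension of topologically trivial line bundles.\\
Then the following are equivalent:\\
$(i)$ The formal principle for coherent sheaves holds along $Y$.\\
$(ii)$ The formal principle for torsion-free sheaves holds along $Y$.\\
$(iii)$ $Y$ is a fiber.\\
If $\dim Y=1$, they are also equivalent to:\\
$(iv)$ The formal principle for vector bundles holds along $Y$.
\end{theorem}

The new content is that $(ii)$ or $(iv)$ implies $(iii)$. The manifold $X$ need not be compact, and the ample line bundle exists whenever $X$ is projective or $Y$ is a curve. In $(A)$ the divisor may be reducible, non-reduced, and arbitrarily singular, and its normal bundle need not be unitary flat. Thus the formal principle fails along every such $Y$ which is not a fiber, even if its neighborhood is linearizable and its normal bundle is Diophantine.

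In dimension two this leads to a complete solution.

\begin{theorem}\label{thm:surface}
Let $Y$ be any connected compact curve in any non-singular complex surface. The following are equivalent:\\
$(i)$ The formal principle for coherent sheaves holds along $Y$.\\
$(ii)$ The formal principle for vector bundles holds along $Y$.\\
$(iii)$ The intersection matrix of $Y$ has a positive eigenvalue, or $Y$ is a fiber.
\end{theorem}

In higher dimensions we obtain criteria for the existence of fibrations.

\begin{corollary}\label{cor:proj}
Let $X$ be a projective manifold.\\
$(i)$ Let $D\neq0$ be an effective divisor with connected support $Y$ such that $[D]|_Y$ is numerically trivial. Then $D$ is semi-ample if and only if the formal principle for coherent sheaves holds along $Y$.\\
$(ii)$ Let $Y$ be a submanifold with virtually abelian fundamental group, for example an abelian variety, whose normal bundle is numerically flat. Then $Y$ is a fiber if and only if the formal principle for coherent sheaves holds along $Y$.
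\end{corollary}

The behavior in families is opposite to that in rank one.

\begin{corollary}\label{cor:nine}
Let $(X_t,Y_t)_{t\in R}$ be the family of blow-ups of $\mathbb{P}^2$ at nine points of a smooth cubic from \cite[Theorem 1.5]{K1}, in which the formal principle for line bundles holds for almost every $t$. The formal principle for vector bundles holds along $Y_t$ exactly for the countably many $t$ such that $N_{Y_t/X_t}$ is torsion. For every other $t$ it fails in rank two.
\end{corollary}

Hypothesis $(B)$ covers flat normal bundles with virtually solvable monodromy. We have not been able to treat arbitrary monodromy; see \S\ref{sec:disc}.

The proof of Theorem \ref{thm:main} runs as follows. A formal section of a sufficiently ample line bundle is determined by its restrictions to finitely many slices transversal to $Y$. Restricting it to a further slice gives an operator on formal power series. The formal principle forces every operator built from these by sums, products and inverses to preserve convergence. Their leading coefficients are values of rational functions on $\Pic^0(Y)$, and these functions generate the whole function field. If the normal bundle is not torsion, we can therefore build an operator with small divisors or with unbounded coefficients. If there is an obstruction of Ueda's type to a formal fibration, we can build one whose leading term is a vector field. In both cases some resolvent destroys convergence.

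The operators are reminiscent of the difference operators attached to line bundles on curves \cite{M}. To isolate leading terms we use polynomial dependence on a parameter, an idea of Il'yashenko \cite{I} and P\'erez-Marco \cite{PM}. Producing divergence from Liouville-type parameters goes back to Cremer \cite{C}.

In \S 2 we fix notation and quote the facts we need. In \S 3 we treat the sufficient conditions and derive a necessary one. In \S 4 we prove a special case and then construct the operators. The theorems and Corollary \ref{cor:proj} are proved in \S 5. Corollary \ref{cor:nine}, examples and a question are in \S 6.

\section{Preliminaries}

\subsection{Notation}
We work with germs along a compact analytic subset $Y$ of a complex space, and shrink neighborhoods freely. For a coherent sheaf $\cF$ near $Y$, with completion $\widehat{\cF}$, we write
\[
\Gamma(\cF)=\varinjlim_{U\supset Y}H^0(U,\cF),\qquad
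\hG(\cF)=H^0(Y,\widehat{\cF})=\varprojlim_\mu H^0(Y,\cF/\cI_Y^\mu\cF).
\]
By Krull's theorem $\Gamma(\cF)\subset\hG(\cF)$. Elements of $\Gamma(\cF)$ are called {\it convergent}. The line bundle of a divisor $D$ is $[D]$. A {\it very general} point of a variety is one outside a suitable countable union of proper subvarieties.

\subsection{Some fundamental facts}\label{ss:facts}
We use the following.

(F1) Completion is exact on coherent sheaves, and $\operatorname{Hom}(\widehat\cF,\widehat\cG)=\hG(\mathcal{H}om(\cF,\cG))$. If $\pi\colon V\to X$ is proper and $\cF$ is coherent on $V$, then $\hG(\pi_*\cF)=\hG(\cF)$, the completions being along $Y$ and $\pi^{-1}(Y)$. This is the comparison theorem \cite{G1} \cite{Ba}.

(F2) $Y$ is a deformation retract of arbitrarily small neighborhoods \cite{L}. Hence finite \'etale covers and local systems extend from $Y$ to a neighborhood.

(F3) Let $Z$ be a connected reduced projective scheme. Then $\Pic^0(Z)$ is a connected commutative algebraic group with Lie algebra $H^1(Z,\cO_Z)$, and there is a Poincar\'e bundle. Every numerically trivial line bundle has a power in $\Pic^0(Z)$ \cite{Kl}.

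(F4) A connected commutative algebraic group $G$ is an extension of an abelian variety by a group $G_{\rm aff}\cong\mathbb{G}_m^a\times\mathbb{G}_a^b$. The torsor $G\to G/G_{\rm aff}$ is Zariski locally trivial \cite{Se}.

(F5) A reduced union of invariant divisors in a toric variety has Du Bois singularities \cite[Theorem 1.4]{KK}. If $Z$ is projective with Du Bois singularities, then $H^1(Z,\C)\to H^1(Z,\cO_Z)$ is surjective \cite{DB}. In that case every element of $\Pic^0(Z)$ comes from a local system.

\section{Sufficient conditions and a necessary condition}

\subsection{Fibers and positive curves}

\begin{lemma}\label{lem:dense}
Suppose that for every coherent $\cH$ near $Y$, each element of $\hG(\cH)$ is congruent modulo $\cI_Y$ to a convergent one. Then the formal principle for coherent sheaves holds along $Y$. This applies when $Y$ is a fiber.
\end{lemma}

\begin{proof}
Approximate a formal isomorphism and its inverse by morphisms $\cF\to\cG$ and $\cG\to\cF$. Both are surjective near $Y$ by Nakayama's lemma. A surjective endomorphism of a coherent sheaf is bijective, so both are isomorphisms. If $Y=f^{-1}(0)$ with $f$ proper, then by (F1) $\hG(\cH)$ is the completion of the finite module $\Gamma(\cH)=(f_*\cH)_0$. This gives the hypothesis.
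\end{proof}

The next statement is in the line of \cite{CG} \cite{St}. We include a proof, by a Hartogs-type estimate, because we need it for all singular curves.

\begin{proposition}\label{prop:pos}
Let $Y$ be a connected compact curve in a non-singular surface whose intersection matrix has a positive eigenvalue. Then every formal section of a vector bundle converges, and the formal principle for coherent sheaves holds along $Y$.
\end{proposition}

\begin{proof}
Let $s$ be a formal section of a vector bundle $E$. By (F1) we may blow up and assume that $Y=\bigcup Y_i$ has simple normal crossings. The Perron--Frobenius theorem gives an effective divisor $D$ with support $Y$ and $D\cdot Y_i>0$ for all $i$. As $[D]|_Y$ is ample, $[D]$ has a smooth metric with positive curvature on each $Y_i$. Let $\rho$ be the norm of the canonical section.

At $x\in Y$ choose coordinates in which
\[
\rho=|z_1^{a_1}z_2^{a_2}|e^{-\varphi},\qquad a_1>0,\quad a_2\ge0 .
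\]
Here $\varphi$ is strictly subharmonic on each branch of $Y$. Multiplying $z_1$ by a unit, we remove the harmonic part of its second order Taylor polynomial on each branch. Then $\varphi(x)=0$, and $\varphi>0$ on $Y\setminus\{x\}$ near $x$.

Trivialize $E$ near a small closed bidisc of radius $\delta=\delta_x$. Choose $\varepsilon_x>0$ such that $\varphi>2\varepsilon_x$ on the circles where $Y$ meets the boundary of the bidisc. Choose a neighborhood $U_x\subset\{|z_1|,|z_2|<\delta/2\}$ of $x$ on which $\varphi<\varepsilon_x$. We keep finitely many $x$ such that the $U_x$ cover $Y$.

In the chart at $x$ write $s=\sum c_\alpha z^\alpha$, and put $\nu(\alpha)=\min_{a_i>0}\alpha_i/a_i$. The series $s_x^k=\sum_{\nu(\alpha)<k}c_\alpha z^\alpha$ is holomorphic near the closed bidisc and represents $s$ modulo $\cO(-kD)$. For a small fixed $r>0$ set
\[
M_k=\max_x\sup_{U_x\cap\{\rho\le r\}}|s_x^k|<\infty .
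\]
Let $\nu=\nu(\alpha)<k$, say $\nu=\alpha_1/a_1$. For $|z_2|=\delta$ consider the disc $|z_1|^{a_1}\delta^{a_2}\le re^{2\varepsilon_x}$. Since $r$ is small, it lies in $U_{x'}\cap\{\rho\le r\}$ for some $x'$. On it $s_x^k$ and $s_{x'}^k$ define the same section modulo $z_1^{ka_1}$. Cauchy's inequality, first in $z_1$ and then in $z_2$, gives
\begin{equation}\label{eq:cauchy}
|c_\alpha|\le CM_k\,(re^{2\varepsilon_x})^{-\nu}\,\delta^{-|\alpha-\nu a|}.
\end{equation}
Here $a=(a_1,a_2)$, the entries of $\alpha-\nu a$ are non-negative with sum $|\alpha-\nu a|$, and $C$ depends only on the transition matrices of $E$.

On $U_x\cap\{\rho\le r\}$ we have $|z^\alpha|\le(re^{\varepsilon_x})^{\nu}(\delta/2)^{|\alpha-\nu a|}$. Hence $|c_\alpha z^\alpha|\le CM_ke^{-c|\alpha|}$ there, with $c>0$ independent of $k$ and $\alpha$. For a large $k_0$ it follows that $M_k\le M_{k_0}+M_k/2$ for all $k\ge k_0$. So $M_k$ is bounded, and $s$ converges by \eqref{eq:cauchy}.

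Now let $\cH$ be coherent on the original surface, with torsion subsheaf $\cT$, and let $s\in\hG(\cH)$. The image of $s$ in the locally free sheaf $\cH^{**}$ converges. By Krull's theorem it is a section of $\cH/\cT$. So $s$ is locally the sum of a convergent section and a section of $\widehat\cT$.

For large $\mu$ the support of $\cT'=\cI_Y^\mu\cT$ meets $Y$ in a finite set, off which $s$ is convergent. At each point of this set, $s$ is convergent modulo a germ of $\widehat{\cT'}$. These germs form an element of $\hG(\cT')$, and subtracting it from $s$ gives a convergent section. Thus Lemma \ref{lem:dense} applies.
\end{proof}

\subsection{Linear systems with a unique formal solution}

\begin{lemma}\label{lem:split}
Let $0\to\cK\to\cF\xrightarrow{p}\cO_X\to0$ be an exact sequence of coherent sheaves near $Y$ with $\hG(\cK)=0$. Let $\sigma\in\hG(\cF)$ satisfy $p(\sigma)=1$. Then $\cF$ is formally isomorphic to $\cK\oplus\cO_X$. If the two are isomorphic near $Y$, then $\sigma$ converges.
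\end{lemma}

\begin{proof}
The section $\sigma$ splits the completed sequence. An isomorphism near $Y$ gives $\tau\in\Gamma(\cF)$ and $\ell\colon\cF\to\cO_X$ with $\ell(\tau)=1$. Since $\hG(\cK)=0$, we have $\tau=p(\tau)\sigma$, so $1=p(\tau)\ell(\sigma)$. Hence $p(\tau)$ has no zero on $Y$, and $\sigma=\tau/p(\tau)$ converges.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\pi\colon V\to X$ be a proper map from a normal space, each component of which maps onto a neighborhood of $Y$. Let $\phi\colon\cE\to\cG$ be a morphism of coherent sheaves near $\pi^{-1}(Y)$, with $\cE$ locally free and $\hG(\phi)$ bijective. Assume that the formal principle along $Y$ holds for torsion-free sheaves, or that it holds for vector bundles and $\pi_*\Ker\phi$ is locally free. Then $\Gamma(\phi)$ is bijective.
\end{lemma}

\begin{proof}
Let $g\in\Gamma(\cG)$, and let $s\in\hG(\cE)$ solve $\phi(s)=g$. Put
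\[
\cK=\pi_*\Ker\phi,\qquad \cF=\Ker\big((\phi,-g)\colon\pi_*\cE\oplus\cO_X\to\pi_*\cG\big).
\]
By (F1), $\hG(\cK)=0$ and $(s,1)\in\hG(\cF)$. In particular the projection $\cF\to\cO_X$ is surjective near $Y$, and its kernel is $\cK$. Both $\cK$ and $\cF$ are torsion-free, and $\cF$ is locally free if $\cK$ is. By Lemma \ref{lem:split}, $s$ converges.
\end{proof}

\section{A special case and the construction of the operators}

\subsection{A special case of Theorem \ref{thm:main}}
The following explains why a Diophantine condition cannot help in higher rank: the bundle can supply its own small divisors.

\begin{proposition}\label{prop:ranktwo}
Let $Y$ be a non-singular compact curve in a surface. Assume that $[Y]$ is unitary flat near $Y$ and that $N=N_{Y/X}$ is not torsion. Then the formal principle along $Y$ fails for vector bundles of rank two.
\end{proposition}

\begin{proof}
Take finitely many local defining functions with $w_a=t_{ab}w_b$, where $t_{ab}\in{\rm U}(1)$. The closure $K$ of the cocycles $t^k$ $(k\ge1)$ is a compact group. The homomorphism $K\to\Pic^0(Y)$ has infinite image, so its fibers are nowhere dense. By Baire's theorem there is $f\in K$ with two properties. The flat line bundle $F$ defined by $f$ restricts to no power of $N$, and $\max_{a,b}|t_{ab}^k-f_{ab}|<k^{-k}$ for all $k$ in an infinite set $\Lambda$.

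The series $u_a=\sum_{k\in\Lambda}k^kw_a^k$ diverge, whereas
\[
g_{ab}=u_a-f_{ab}u_b=\sum_{k\in\Lambda}k^k(t_{ab}^k-f_{ab})w_b^k
\]
converges. The matrices $\left(\begin{smallmatrix}f_{ab}&g_{ab}\\0&1\end{smallmatrix}\right)$ define an extension $E$ of $\cO_X$ by $F$, with the divergent formal splitting $(u_a,1)$. We have $\hG(F)=0$, because $H^0(Y,F\otimes N^{-k})=0$ for all $k$. By Lemma \ref{lem:split}, $E$ and $F\oplus\cO_X$ are formally isomorphic and are not isomorphic near $Y$.
\end{proof}

In general the neighborhood is not flat and the normal bundle need not be unitary, so no such formula is available. We replace it by a calculus of operators.

\subsection{Admissible pairs and realizable operators}\label{ss:adm}
Let $V$ be a normal complex space. Let $Z\subset V$ be a connected reduced projective subspace of positive dimension, with ideal sheaf $\cI$, and put $G=\Pic^0(Z)$. We call $(V,Z)$ {\it admissible} if:
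\begin{itemize}
\item $\cI$ is locally generated by a regular sequence of length $r\geq1$;
\item there are subbundles $\cI/\cI^2=F_1\supset\dots\supset F_{r+1}=0$ whose quotients $N_j=F_j/F_{j+1}$ belong to $G$;
\item some line bundle near $Z$ is ample on $Z$, and every element of $G$ extends to a neighborhood of $Z$.
\end{itemize}
We fix an admissible pair until the end of \S\ref{ss:fib}. Completions are taken along $Z$.

Local generators $x_1,\dots,x_r$ of $\cI$ are {\it adapted} if $x_j,\dots,x_r$ generate $F_j$ for each $j$. Fix weights $1\le w_1<\dots<w_r<2$, linearly independent over $\mathbb{Q}$. For $\alpha\in\mathbb{Z}_{\ge0}^r$ put $\wt\alpha=\sum w_j\alpha_j$ and $N^\alpha=\bigotimes N_j^{\alpha_j}$. Let $\cI_t$ (resp.\ $\cI_{>t}$) be the ideal generated by the $x^\alpha$ with $\wt\alpha\ge t$ (resp.\ $\wt\alpha>t$).

A change of adapted generators multiplies $x_j$ by a unit modulo $(x_{j+1},\dots,x_r)+\cI^2=\cI_{>w_j}$. So these ideals are globally defined. Since the $x_j$ form a regular sequence,
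\[
\cI_{\wt\alpha}/\cI_{>\wt\alpha}\cong N^\alpha .
\]

At a non-singular point $p$ of $Z$ the space $V$ is non-singular. We fix a germ $\Delta_p$ of an $r$-dimensional submanifold transversal to $Z$ at $p$, called a {\it slice}. Adapted generators restrict to coordinates on it. Thus
\[
R_p:=\hG(\cO_{\Delta_p})\cong\C[[x]],\qquad \Gamma(\cO_{\Delta_p})\cong\C\{x\},
\]
and $R_p$ is filtered by weight. A {\it slice sheaf} is a finite direct sum of sheaves $\cO_{\Delta_p}$. We consider the following condition.

\begin{itemize}
\item[(C)] If $\phi$ is a morphism from a locally free sheaf to a slice sheaf and $\hG(\phi)$ is bijective, then $\Gamma(\phi)$ is bijective.
\end{itemize}

\begin{definition}
A linear map $P\colon R_p\to R_q$ is {\it realizable} if there are a locally free sheaf $\cE$, a slice sheaf $\cG$, and morphisms
\[
\phi_0\colon\cE\to\cG,\qquad\phi_1\colon\cE\to\cO_{\Delta_p},\qquad\phi_2\colon\cE\to\cO_{\Delta_q}
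\]
with the following properties. The map $\hG(\phi_0,\phi_1)$ is bijective, and $Pf=\phi_2(s)$, where $s$ is the formal section with $\phi_0(s)=0$ and $\phi_1(s)=f$.
\end{definition}

\begin{lemma}\label{lem:calc}
Realizable maps are closed under sums, composition, and multiplication by convergent series. The inverse of a bijective realizable map is realizable. Under {\rm(C)}, realizable maps send convergent series to convergent series.
\end{lemma}

\begin{proof}
Let $(\phi_i)$ and $(\phi_i')$ realize $P$ and $P'$, and work on $\cE\oplus\cE'$. The sum is realized by
\[
\big((\phi_0,\phi_0',\phi_1-\phi_1'),\ \phi_1,\ \phi_2+\phi_2'\big),
\]
and $P'P$ is realized by $\big((\phi_0,\phi_0',\phi_2-\phi_1'),\phi_1,\phi_2'\big)$. The triple $(\phi_0,\phi_1,h\phi_2)$ realizes $hP$. If $P$ is bijective, then so is $\hG(\phi_0,\phi_2)$, and $(\phi_0,\phi_2,\phi_1)$ realizes $P^{-1}$. The last assertion is (C) for $(\phi_0,\phi_1)$.
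\end{proof}

\subsection{Loop operators and their symbols}\label{ss:loops}
Since $G$ is of finite type, there is a line bundle $A$ near $Z$ such that, for every $g\in G$, the bundle $A|_Z\otimes g$ is very ample and has no higher cohomology. We write it as $A\otimes g$, and choose an extension $A_g$ of it to a neighborhood of $Z$. Let $d=h^0(Z,A\otimes g)$.

Choose non-singular points $p_1,\dots,p_d$ such that
\[
H^0(Z,A\otimes g)\to\bigoplus_i(A\otimes g)_{p_i}
\]
is bijective for $g$ in a non-empty Zariski open set $G^\circ$. Choose a countable Zariski dense set $Q$ of other non-singular points of $Z$. For $g\in G^\circ$ and $q\in Q$ we define
\[
c_{qi}(g)\colon(A\otimes g)_{p_i}\to(A\otimes g)_q
\]
as follows: take the section with the given value at $p_i$ which vanishes at the other $p_l$, and evaluate it at $q$.

Form the graph with vertices $p_1,\dots,p_d$ and the points of $Q$, in which $p_i$ is joined to $q$ if $c_{qi}\not\equiv0$. Let $\gamma$ be a loop in this graph based at $p_1$. Composing the $c_{qi}^{\pm1}$ along $\gamma$ gives an endomorphism of a line, hence a non-zero rational function $c_\gamma$ on $G$. The linear span $S$ of all the $c_\gamma$ is a ring.

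\begin{lemma}\label{lem:torelli}
The graph is connected, and the fraction field of $S$ is $\C(G)$.
\end{lemma}

\begin{proof}
Choose bases of the fibers of $A\otimes g$ at the vertices. The basis of sections dual to evaluation at the $p_i$ gives an embedding $\Phi_g\colon Z\to\mathbb{P}^{d-1}$. It sends $p_i$ to the $i$-th coordinate point and $q$ to $[c_{q1}(g):\dots:c_{qd}(g)]$. In particular every $q$ lies on an edge.

If the graph were disconnected, $\Phi_g(Q)$ would lie in the union of two complementary coordinate subspaces. By density so would $\Phi_g(Z)$, which meets both. This is impossible since $Z$ is connected.

The fraction field of $S$ is the function field of a variety $B$ dominated by $G$. Suppose that $G\dashrightarrow B$ is not birational, and let $U\subset G$ be a dense open set on which it is a smooth morphism. Then $U\times_BU$ has a component other than the diagonal, and this component dominates both factors. A very general point of it is a pair $g\ne g'$ in $G^\circ$ such that $c_{qi}(g)$ and $c_{qi}(g')$ are non-zero on all edges and $c_\gamma(g)=c_\gamma(g')$ for all $\gamma$.

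The ratios $c_{qi}(g')/c_{qi}(g)$ then have product $1$ along every loop. So they are of the form $b_q/b_i$. Hence $\Phi_{g'}$ and $\Phi_g$ differ by a diagonal automorphism of $\mathbb{P}^{d-1}$ on $Q$, and therefore on the reduced space $Z$. Pulling back $\cO(1)$ gives $g=g'$, a contradiction.
\end{proof}

Let $g\in G$ be very general, so that $gN^\alpha\in G^\circ$ and $c_{qi}(gN^\alpha)\ne0$ for all $\alpha$ and all edges. Trivialize $A_g$ on each slice.

The groups $H^1(Z,A\otimes gN^\alpha)$ vanish. Hence every section of $A_g/\cI_tA_g$ lifts to $\hG(A_g)$, and the graded pieces of $\hG(A_g)$ are the spaces $H^0(Z,A\otimes gN^\alpha)$. The restriction map
\begin{equation}\label{eq:iso}
\hG(A_g)\to R_{p_1}\oplus\dots\oplus R_{p_d}
\end{equation}
is bijective on graded pieces. Both sides are complete, so it is an isomorphism of filtered spaces. In particular the identity of $R_{p_1}$ is realizable.

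Inverting \eqref{eq:iso} on the $i$-th summand and restricting to $\Delta_q$ gives a realizable map
\[
P_{qi}\colon R_{p_i}\to R_q .
\]
It acts on the graded piece of weight $\wt\alpha$ by $c_{qi}(gN^\alpha)$. So for an edge it is a filtered isomorphism. Composing the $P_{qi}^{\pm1}$ along a loop $\gamma$, we obtain a realizable filtered automorphism $P_\gamma$ of $R_{p_1}=\C[[x]]$ with
\begin{equation}\label{eq:symbol}
P_\gamma x^\alpha=c_\gamma(gN^\alpha)\,x^\alpha+(\text{terms of higher weight}).
\end{equation}

\section{Proof of Theorem \ref{thm:main} and its consequences}

\subsection{A growth estimate}

\begin{lemma}\label{lem:growth}
Assume {\rm(C)}. Let $T$ be a realizable endomorphism of $R_{p_1}$ which raises weights by at least some $m>0$. Then there is a constant $C$ such that, for all $\alpha,\beta,k$, the coefficient of $x^\beta$ in $T^kx^\alpha$ has modulus at most $C^{|\beta|+1}$.
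\end{lemma}

\begin{proof}
For every $\lambda\in\C$ the operator $1-\lambda T$ is realizable and bijective. By Lemma \ref{lem:calc}, its inverse $\sum\lambda^kT^k$ preserves convergence.

Let $\ell^1$ be the Banach space of series with absolutely summable coefficients. For $f\in\ell^1$ let $e_\beta(\lambda,f)$ be the coefficient of $x^\beta$ in $\sum\lambda^kT^kf$. It is a polynomial in $\lambda$ of degree at most $2|\beta|/m$, and it depends linearly on finitely many coefficients of $f$. The closed sets
\[
\{(\lambda,f) : |e_\beta(\lambda,f)|\le n^{|\beta|+1}\text{ for all }\beta\}\qquad(n\ge1)
\]
cover $\C\times\ell^1$, so one of them has an interior point.

By linearity in $f$, there are a disc and a constant $C_1$ such that $|e_\beta(\lambda,x^\alpha)|\le C_1^{|\beta|+1}$ for $\lambda$ in the disc and all $\alpha,\beta$. The coefficients of a polynomial of degree at most $n$ are bounded by $C_2^{n+1}$ times its maximum on this disc, where $C_2$ depends only on the disc. Apply this to the coefficient of $\lambda^k$.
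\end{proof}

\subsection{The normal bundle}

\begin{lemma}\label{lem:group}
Let $N\in G$ be of infinite order. There are $e\ge1$ and $h\in\C(G)$ such that, for very general $g$, the numbers $h_k=h(gN^{ek})$ $(k\ge0)$ are non-zero and one of the following holds:\\
$(a)$ $|h_k|\to\infty$;\\
$(b)$ the set $\{h_k\}\subset\C$ has no isolated point.
\end{lemma}

\begin{proof}
Suppose first that the image of $N$ in the abelian variety $G/G_{\rm aff}$ has infinite order. Its positive powers are dense in a compact subgroup of positive dimension. Let $\xi\neq0$ be an invariant real vector field tangent to this subgroup. Choose a rational function $h$ on $G/G_{\rm aff}$ with $\xi h\not\equiv0$, and put $e=1$.

For very general $g$, both $h$ and $\xi h$ are finite and non-zero at every $gN^k$. So $h$ is non-constant on every neighborhood of such a point in the closure of the orbit. This gives $(b)$.

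Otherwise some power $N^e$ lies in $G_{\rm aff}$. Some coordinate $\chi$ of $G_{\rm aff}$, with values in $\mathbb{G}_a$ or $\mathbb{G}_m$, sends it to an element of infinite order. By (F4) there is a non-zero $h\in\C(G)$ with $h(gy)=h(g)+\chi(y)$, respectively $h(gy)=h(g)\chi(y)$, for $y\in G_{\rm aff}$.

In the additive case $(a)$ holds. In the multiplicative case we may assume $|\chi(N^e)|\ge1$. Then $(a)$ holds if the inequality is strict. If it is an equality, $\{h_k\}$ is dense in a circle and $(b)$ holds.
\end{proof}

\begin{proposition}\label{prop:torsion}
If {\rm(C)} holds, then every $N_j$ is torsion.
\end{proposition}

\begin{proof}
Suppose that $N_j$ is not torsion, and take $e$ and $h$ from Lemma \ref{lem:group}. By Lemma \ref{lem:torelli}, $h=b_1/b_2$ with $b_1,b_2\in S$. Let $g$ be very general, so that also $b_2(gN^\alpha)\ne0$ for all $\alpha$.

Write each $b_i$ as a linear combination of the $c_\gamma$, and let $P_i$ be the same combination of the $P_\gamma$. By \eqref{eq:symbol}, $P_2$ is a filtered automorphism. So $H=P_2^{-1}P_1$ is realizable, preserves the filtration, and satisfies
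\[
Hx^\alpha=h(gN^\alpha)x^\alpha+(\text{terms of higher weight}).
\]

In case $(a)$ put $T=x_j^eH$. The coefficient of $x_j^{ek}$ in $T^k1$ is $h_0h_1\cdots h_{k-1}$. This grows faster than any exponential, contradicting Lemma \ref{lem:growth}.

In case $(b)$ the closure $K$ of $\{h_k\}$ in $\C$ is perfect, and each tail of the sequence is dense in $K$. The open set
\[
W_k=\Big\{t\in\C : \prod_{l=0}^{k}|h_l-t|<k^{-k}\Big\}
\]
contains $h_k$. By Baire's theorem there is $t\in K$ which lies in infinitely many $W_k$ and differs from all the countably many numbers $h(gN^\alpha)$. Then $H-t$ is a filtered automorphism, and $T=x_j^e(H-t)^{-1}$ is realizable. The coefficient of $x_j^{e(k+1)}$ in $T^{k+1}1$ is $\prod_{l\le k}(h_l-t)^{-1}$. Its modulus exceeds $k^k$ infinitely often, which again contradicts Lemma \ref{lem:growth}.
\end{proof}

\subsection{The obstruction classes}\label{ss:fib}

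\begin{proposition}\label{prop:fib}
If {\rm(C)} holds and every $N_j$ is trivial, then $\cI$ is generated by $r$ holomorphic functions on a neighborhood of $Z$.
\end{proposition}

\begin{proof}
{\it Step 1: the obstructions.} Cover $Z$ by finitely many Stein open sets $U_a$, with adapted generators $x^a_1,\dots,x^a_r$ which lift fixed global frames of the $N_j$. Let $\mathcal{M}$ be the set of positive numbers of the form $\wt\beta-w_j$. It has finitely many elements below any bound. For $m\in\mathcal{M}$, say that the system $(x^a)$ {\it has order $m$} if
\[
x_j^b-x_j^a\in\cI_{w_j+m}\quad\text{for all }a,b,j .
\]
The initial system has order $\min\mathcal{M}$.

Suppose that the system has order $m$. Let $J$ be the set of $j$ for which $w_j+m=\wt{\beta_j}$ for some, necessarily unique, multi-index $\beta_j$. For $j\in J$ write
\[
x_j^b-x_j^a\equiv u_j^{ab}\,(x^a)^{\beta_j}\pmod{\cI_{>w_j+m}} .
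\]
Then $u_j$ is a $1$-cocycle with values in $\cO_Z$. For $j\notin J$ the difference already lies in $\cI_{>w_j+m}$. The classes $[u_j]$ are weighted versions of the obstruction classes of \cite{U} \cite{K2}.

If $u_j^{ab}=\eta_j^b-\eta_j^a$ for all $j\in J$, extend the $\eta_j^a$ to $U_a$ and subtract $\eta^a_j(x^a)^{\beta_j}$ from $x_j^a$. The order then increases to the next element of $\mathcal{M}$. We will show that the classes $[u_j]$ always vanish.

Put $v_j=x^{\beta_j}\partial/\partial x_j$. This vector field is homogeneous of weight $m$. For a monomial $f=x^\alpha$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(x^b)-f(x^a)\equiv\sum_{j\in J}u_j^{ab}\,(v_jf)(x^a)\pmod{\cI_{>\wt\alpha+m}} .
\end{equation}

{\it Step 2: the operators up to relative weight $m$.} Let $g$ be very general. For each vertex $p$ of the graph choose $a(p)$ with $p\in U_{a(p)}$, and identify $R_p$ with $\C[[x]]$ by means of $x^{a(p)}$. For operators write $P\approx P'$ if, for every $\alpha$, the series $(P-P')x^\alpha$ has only terms of weight greater than $\wt\alpha+m$.

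Fix an edge $(p_i,q)$. Let $s\in\hG(A_g)$ restrict to $1$ on $\Delta_{p_i}$ and to $0$ on the other $\Delta_{p_l}$, and put $\bar s=s|_Z$. Since $H^1(Z,A\otimes g)=0$, there are sections $\theta_j^a$ of $A\otimes g$ on $Z\cap U_a$ with
\[
\theta_j^b-\theta_j^a=u_j^{ab}\,\bar s .
\]
After adding a global section we may assume that $\theta_j^{a(p_l)}(p_l)=0$ for all $l$. Extend the $\theta_j^a$ to sections of $A_g$ near $Z\cap U_a$; only their restrictions to $Z$ will matter.

For $f=x^\alpha$, the expressions
\[
f(x^a)\,s-\sum_{j\in J}\theta_j^a\,(v_jf)(x^a)
\]
agree modulo $\cI_{>\wt\alpha+m}$, by \eqref{eq:taylor}. The section they define modulo this ideal lifts to $\hG(A_g)$. Up to terms of weight greater than $\wt\alpha+m$, the lift restricts to $f$ on $\Delta_{p_i}$ and to $0$ on the other $\Delta_{p_l}$. Since \eqref{eq:iso} is a filtered isomorphism, its restriction to $\Delta_q$ computes $P_{qi}f$ to the same precision. Therefore
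\begin{equation}\label{eq:edge}
P_{qi}\approx(P_{qi}1)\Big(1+\sum_{j\in J}\kappa_jv_j\Big),\qquad \kappa_j=-\frac{\theta_j^{a(q)}(q)}{\bar s(q)} .
\end{equation}

The numbers $\kappa_j$ are logarithmic derivatives of $c_{qi}$. Indeed, let $\epsilon^2=0$. The local sections $\tau^a=\bar s-\epsilon\theta_j^a$ satisfy $\tau^b=(1-\epsilon u_j^{ab})\tau^a$. So they form a section of $A\otimes g_\epsilon$, where $g_\epsilon\in G(\C[\epsilon])$ is $g$ twisted by this cocycle. The tangent vector $g_\epsilon$ is the value at $g$ of an invariant vector field $\xi_j$ on $G$, and $\xi_j\neq0$ if $[u_j]\ne0$. In the trivializations given by the charts $a(p)$, the section $\tau$ has the value $\delta_{il}$ at $p_l$. Thus
\[
c_{qi}(g_\epsilon)=\tau^{a(q)}(q)=c_{qi}(g)(1+\epsilon\kappa_j).
\]

Let $h,h'$ be units of $\C[[x]]$, and let $v,v'$ be vector fields homogeneous of weight $m$. The series $v(h')$ has only terms of weight greater than $m$. Hence $h(1+v)\circ h'(1+v')\approx hh'(1+v+v')$, and the inverse of $h(1+v)$ is $\approx h^{-1}(1-v)$. Composing \eqref{eq:edge} along a loop, we obtain
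\begin{equation}\label{eq:loop}
P_\gamma\approx(P_\gamma1)(1+v),\qquad v=\sum_{j\in J}\frac{(\xi_jc_\gamma)(g)}{c_\gamma(g)}\,v_j .
\end{equation}

{\it Step 3: the obstructions vanish.} Suppose that some $[u_j]\ne0$. By Lemma \ref{lem:torelli} there is a loop $\gamma$ with $\xi_jc_\gamma\not\equiv0$. The field $\xi_j$ does not depend on $g$, so for very general $g$ the polynomial vector field $v$ in \eqref{eq:loop} is non-zero.

The unit $P_\gamma1$ converges by Lemma \ref{lem:calc}. So $T=(P_\gamma1)^{-1}P_\gamma-1$ is realizable, and $T\approx v$. The part of $T^kx^\alpha$ of weight $\wt\alpha+km$ is $v^kx^\alpha$. This is a multiple of a single monomial, of degree at most $2|\alpha|+km$. By Lemma \ref{lem:growth} its coefficient is at most $C^{|\alpha|+k+1}$ in modulus, for some constant $C$.

Choose $y\in\C^r$ and $i$ with $(vx_i)(y)\ne0$. Expanding $(x_i-y_i)^k$ into monomials, we see that the left side of the identity
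\[
v^k\big((x_i-y_i)^k\big)(y)=k!\,\big((vx_i)(y)\big)^k
\]
grows at most exponentially in $k$. This is absurd.

{\it Step 4: convergence.} The corrections of Step 1 can therefore be continued indefinitely. Their weights tend to infinity, so they give formal functions $\hat x_j\in\hG(\cO_V)$ with leading terms $x_j$.

Since $H^0(Z,\cO_Z)=\C$, the graded piece of $\hG(\cO_V)$ of weight $\wt\alpha$ is spanned by $\hat x^\alpha$. So the restriction $\hG(\cO_V)\to R_{p_1}$ is a filtered isomorphism. By (C), the preimages $f_1,\dots,f_r$ of the coordinates converge. They satisfy $f_j\equiv x_j^a$ modulo $\cI_{>w_j}$. Hence they generate $\cI/\cI^2$, and so they generate $\cI$ near $Z$.
\end{proof}

\subsection{Proofs of the theorems and of Corollary \ref{cor:proj}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:dense} gives $(iii)\Rightarrow(i)$, and $(i)$ implies $(ii)$ and $(iv)$. Assume $(ii)$, or assume $(iv)$ and $\dim Y=1$. We first construct a proper map $\pi\colon V\to X$ onto a neighborhood of $Y$ such that, with $Z=\pi^{-1}(Y)_{\rm red}$, the pair $(V,Z)$ is admissible.

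In case $(B)$, take a connected component of the given cover and extend it to a neighborhood by (F2).

In case $(A)$, let $\mu\colon\widetilde X\to X$ be the identity if $\dim X=2$. Otherwise let $\mu$ be a projective log resolution of $D$ over a neighborhood of $Y$. By (F3) and (F2), after replacing $D$ by a multiple, $[\mu^*D]$ is topologically trivial near $\mu^{-1}(Y)$. Let $e$ be a common multiple of the multiplicities of $\mu^*D$. The exponential sequence gives a topologically trivial line bundle $L$ with $L^e\cong[\mu^*D]$.

Let $\sigma$ be the canonical section of $[\mu^*D]$, and normalize the hypersurface $\{\zeta^e=\sigma\}$ in the total space of $L$. Over a general point of a component of multiplicity $a$, the equation is $\zeta^e=z^a$ with $a\mid e$, so $\zeta$ is a coordinate on each branch. Thus the Cartier divisor $\{\zeta=0\}$ is generically reduced. It is reduced because the ambient space is normal.

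Let $Z$ be a connected component of this divisor, and let $V$ be the component containing $Z$ of the preimage of a small neighborhood of $Y$. The conormal bundle of $Z$ is the pull-back of $L^{-1}$, which lies in $\Pic^0(Z)$. If $\dim X\ge3$, then $\sigma$ is locally a monomial. In that case $(V,Z)$ is locally isomorphic to a toric variety with a union of invariant divisors.

In both cases $\pi$ is projective, so some line bundle near $Z$ is ample on $Z$. If $\dim Z=1$, then $\Pic(Z)$ is generated by non-singular points, and these extend to Cartier divisors, namely slices. If $\dim Z\ge2$, then $Z$ has Du Bois singularities, and elements of $\Pic^0(Z)$ extend by (F5) and (F2). So $(V,Z)$ is admissible. The same reasoning applies to every connected finite \'etale cover of $(V,Z)$.

All these pairs satisfy (C). Under $(ii)$ this is Lemma \ref{lem:unique}. Under $(iv)$ we must check that $\pi_*\Ker\phi$ is locally free for $\phi$ as in (C). The morphism $\phi$ is surjective by Nakayama's lemma. The slices are non-singular divisors in the non-singular part of $V$, so $\Ker\phi$ is locally free. Moreover $\pi$ is \'etale, or is a finite map from a normal surface to a non-singular one. In either case $\pi_*$ preserves local freeness.

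By Proposition \ref{prop:torsion} the $N_j$ are torsion. After passing to a finite \'etale cover they are trivial. Proposition \ref{prop:fib} then gives functions $f_1,\dots,f_r$ with common zero set $Z$.

The space $V$ is finite over a neighborhood of $Y$ in case $(B)$, and over a neighborhood of $\mu^{-1}(Y)$ in case $(A)$. Consider the non-leading coefficients of the characteristic polynomials of the $f_j$ with respect to this finite map. They are holomorphic, and descend to $X$ since $\mu_*\cO_{\widetilde X}=\cO_X$. Their common zero set is $Y$, which proves $(iii)$. Note that in case $(A)$ we have $r=1$, and the norm of $f_1$ alone has zero set $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $\lambda$ be the largest eigenvalue of the intersection matrix. If $\lambda>0$, all three statements hold by Proposition \ref{prop:pos}. If $\lambda<0$, then $Y$ is exceptional \cite{G2}, hence a fiber, and they hold by Lemma \ref{lem:dense}.

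If $\lambda=0$, the Perron--Frobenius theorem gives an effective divisor $D$ with support $Y$ and degree zero on each component. A sum of transversal discs, one through each component, is ample on $Y$. So case $(A)$ of Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
$(i)$ If $D$ is semi-ample, a multiple of it is the pull-back of a hyperplane section under a morphism which contracts $Y$ to a point. So $Y$ is a fiber.

Conversely, assume the formal principle. By the proof of Theorem \ref{thm:main}, $Y$ is the zero set of one holomorphic function near $Y$. After Stein factorization, its fibers are pairwise disjoint connected effective divisors with the same cohomology class. By \cite[Theorem 2.1]{T}, three or more such divisors are rational multiples of fibers of a morphism from $X$ onto a curve. By Zariski's lemma $D$ is a rational multiple of the fiber with support $Y$. Hence $D$ is semi-ample.

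$(ii)$ A numerically flat bundle is a successive extension of unitary flat bundles \cite[Theorem 1.18]{DPS}. On a finite \'etale cover with free abelian fundamental group, these are sums of topologically trivial line bundles. So case $(B)$ applies.
\end{proof}

\section{Examples and Discussions}\label{sec:disc}

\subsection{Non-singular curves in surfaces}
Ueda \cite{U} divided the non-singular compact curves with normal bundle of degree zero into the classes $(\alpha)$, $(\beta')$, $(\beta'')$ and $(\gamma)$; see \cite[\S 6.2]{K1}. The class $(\beta')$ consists of the fibers. By Theorem \ref{thm:surface}, the formal principle for vector bundles holds in class $(\beta')$ and fails for every curve in the other three classes. This answers the vector bundle versions of Koike's questions on $(\alpha)$ and $(\beta')$.

\begin{example}
In Serre's example, $Y$ is an elliptic curve with trivial normal bundle and non-zero first Ueda class. Here $r=1$, and the vector field of Proposition \ref{prop:fib} is a multiple of $x^2\,d/dx$. To leading order, the divergence is that of Euler's series $\sum_{k\geq0} k!\,x^{k+1}$, which solves $(1-x^2\,d/dx)f=x$.
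\end{example}

\begin{proof}[Proof of Corollary \ref{cor:nine}]
In this family eight points of the cubic are fixed and $t$ is the ninth. So $t\mapsto N_{Y_t/X_t}$ is a bijection onto $\Pic^0$ of the cubic. The curve $Y_t$ is a fiber exactly when this bundle is torsion \cite[\S 6.2]{K1}. The first assertion follows from Theorem \ref{thm:surface}.

If the normal bundle is not torsion, the curve is of class $(\beta'')$ or $(\gamma)$. In the first case apply Proposition \ref{prop:ranktwo}. In the second, there is by definition a line bundle $U$ which is formally trivial and is not trivial near $Y_t$. Then $U\oplus\cO$ and $\cO^{\oplus2}$ are formally isomorphic and have non-isomorphic determinants.
\end{proof}

Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} have shown that $K_{X_t}^{-1}$ is always semi-positive, so class $(\gamma)$ does not in fact occur in this family. The failure in rank two thus takes place on neighborhoods on which $[Y_t]$ is unitary flat.

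\subsection{Non-solvable monodromy}
Solvability entered through \eqref{eq:symbol}. It makes the leading coefficients of the operators scalars, which vary along an orbit in a commutative group. Suppose instead that $Y$ is a curve of genus at least two whose normal bundle is unitary flat, with monodromy dense in ${\rm SU}(2)$. The leading coefficients then become matrices of growing size, and we have no substitute for Lemma \ref{lem:group}. The following remains open.

\begin{question}
Let $Y$ be a submanifold of a projective manifold whose conormal bundle is unitary flat, or more generally nef. If the formal principle for coherent sheaves holds along $Y$, must $Y$ be a fiber?
\end{question}

\end{document}
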